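\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{\mathcal{H}\mathit{om}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Kinj}{\mathbf K(\operatorname{Inj}kG)}
\newcommand{\D}{\mathcal D}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}

\title{Realisability and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which graded modules over the cohomology ring of a finite group are the
cohomology of a representation? Up to direct summands, Benson, Krause and
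Schwede answered this question by means of a single obstruction class.

We show that the question itself is algorithmically unsolvable. For every
prime $p$ there is a finite group $G$ such that no algorithm decides whether a
finitely presented graded $H^*(G,\bbF_p)$-module is isomorphic to $H^*(G,V)$
for some $V$. Here $V$ may range over the finite dimensional representations,
over all representations, or over complexes of injectives. The corresponding
problem for Tate cohomology is undecidable as well. In particular, no finite
part of the known sequence of obstructions suffices for this group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $k=\bbF_p$. A $kG$-module $V$ gives rise to a
graded module $H^*(G,V)$ over the ring $H^*(G,k)$. More generally, so does
every object $W$ of the homotopy category $\Kinj$ of complexes of injectives:
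one puts $H^*(G,W)=\Kinj(ik,W)^*$, where $ik$ is an injective resolution
of~$k$. The realisability problem asks for a description of the modules which
arise in this way. We use the terminology of Huber \cite{Hu}. A graded module
is \emph{strictly realisable} if it is isomorphic to some $H^*(G,W)$, and
\emph{realisable} if it is a direct summand of such a module.

Benson, Krause and Schwede \cite{BKS} raised the problem for Tate cohomology
and developed an obstruction theory which covers both settings. A module $X$ is
realisable precisely when one class $\kappa(X)\in\Ext^{3,-1}(X,X)$ vanishes.
For strict realisability they obtain infinitely many classes
\[\kappa_l(X)\in\Ext^{l,2-l}(X,X),\qquad l\ge3,\]
which depend on choices from $l=4$ on. Later work has concentrated on the first
class and on the Hochschild class which governs it. Huber \cite{Hu} proved
local-global principles for both. Langer \cite{La1,La2} computed the Hochschild
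class for several families of $p$-groups. What remained open is whether strict
realisability has a finite description, and how to recognise the cohomology of
a \emph{module}; see \cite[Sect.~10.1, 11.1 and 11.2]{Hu}.

Our main result says that there is no effective description in either case.

\begin{thm}\label{main}
For every prime $p$ there is a finite group $G$ such that none of the following
properties of a finitely presented graded $H^*(G,k)$-module $X$ can be decided
by an algorithm:
\begin{itemize}
\item[(1)] $X\cong H^*(G,V)$ for a finite dimensional $kG$-module $V$.
\item[(2)] $X\cong H^*(G,V)$ for some $kG$-module $V$.
\item[(3)] $X$ is strictly realisable.
\end{itemize}
More precisely, no decidable property of presentations is implied by
{\rm(1)} and implies~{\rm(3)}.
\end{thm}

We stress that the group is fixed, and that the input consists of the module
alone. The modules in the proof have Krull dimension one, and the difficulty
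persists after localising at a single non-maximal prime. This yields the same
result for Tate cohomology (Corollary~\ref{tate}). For the obstruction theory
we obtain

\begin{cor}\label{obstructions}
Let $G$ be as in Theorem~\ref{main}. For every $l\ge3$ there is a finitely
generated graded $H^*(G,k)$-module $X$ which is not strictly realisable,
although $\kappa_3(X),\dots,\kappa_l(X)$ vanish for suitable choices.
\end{cor}

The situation changes if direct summands are allowed, or if $G$ is a $p$-group.

\begin{prop}\label{decidable}
Let $G$ be any finite group, and consider finitely presented graded
$H^*(G,k)$-modules.
\begin{itemize}
\item[(1)] Realisability is decidable.
\item[(2)] The modules which are not strictly realisable can be enumerated by
an algorithm.
\item[(3)] If $G$ is a $p$-group, then strict realisability is decidable.
\end{itemize}
\end{prop}

The proof of Theorem~\ref{main} has an algebraic and a topological part. In the
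first we encode the program of a Turing machine in a dg module $M$ over a
finite dimensional algebra $\Lambda$, and its input $w$ in a graded module
$\hat N_w$. An attempt to realise a certain homomorphism $H^*M\to\hat N_w$ is
forced to follow the computation, and it fails exactly when $w$ is rejected.
The point is that this holds for \emph{every} realisation of $\hat N_w$. In the
second part we find a finite group whose cochain algebra contains $\Lambda$ and
$M$ as retracts. We do this first with an infinite group, and then pass to a
finite quotient.

Several ideas are borrowed. Products of two free objects as a source of
undecidability go back to Mihailova \cite{Mi}, and undecidability in the
homological algebra of finite complexes to Anick \cite{An}. The loop space of
$BG^\wedge_p$, which lies behind our construction, was described algebraically
by Benson \cite{Be}. Internal gradings were used by Benson and Greenlees
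\cite{BG} to control higher products in group cohomology. Our infinite group
comes from a variant of the Kan--Thurston construction \cite{KT} in the spirit
of Leary and Nucinkis \cite{LN}, and the passage to a finite quotient rests on
Serre's notion of a good group \cite{Se}.

\subsection*{Organisation}
Section~\ref{secprelim} collects facts on dg modules and group cohomology. The
machine is encoded in Section~\ref{secmachine}, and the group is constructed in
Sections~\ref{secspheres} and~\ref{secgroup}. We prove Theorem~\ref{main} in
Section~\ref{secmain}. The last section contains the proofs of
Proposition~\ref{decidable} and Corollary~\ref{obstructions}, and some open
questions.

\subsection*{Notations and conventions}
Modules over rings and dg algebras are right modules, and gradings are
cohomological, with $X[1]^i=X^{i+1}$. Cochains and cohomology have coefficients
in $k=\bbF_p$. For a group $G$ we write $C^*G$ for the cochain algebra of $BG$,
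and $BG^\wedge$ for the Bousfield--Kan $p$-completion. The derived category of
a dg algebra $A$ is $\D(A)$. A \emph{morphism of dg algebras} is a morphism in
the homotopy category; it induces a restriction functor on derived categories.
When we speak of algorithms, we fix a presentation of the ring $H^*(G,k)$, and
modules are given by finite homogeneous presentation matrices.

\section{Dg modules and group cohomology}\label{secprelim}

In this section we recall some standard facts and explain how to pass from dg
modules to representations.

\begin{itemize}
\item[(F1)] For a finite group $G$, the functor
$\HOM(ik,-)\colon\Kinj\to\D(C^*G)$ has the fully faithful left adjoint
$-\otimes^{\mathbf L}_{C^*G}ik$, see \cite{BK}. So the strictly realisable
modules are the cohomology modules of dg $C^*G$-modules.
\item[(F2)] If $H^*A$ is graded-commutative and $y\in H^*A$ is homogeneous,
then every $T\in\D(A)$ admits a morphism $T\to T[y^{-1}]$ which induces the
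localisation at $y$ in cohomology \cite[Sect.~8.6]{Hu}.
\item[(F3)] Suppose that $H^{<0}A=0$, $H^0A=k$ and $H^1A=0$. A dg module $T$
with $H^{<n}T=0$ has a semifree resolution with basis in degrees $\ge n$. The
basis can be chosen finite in each degree if $H^*A$ and $H^*T$ are degreewise
finite dimensional; compare \cite[Sect.~6]{FHT}. In particular
$\D(A)(T,T')=0$ if $H^{\ge n}T'=0$.
\item[(F4)] If $\Pi$ is a group with $H^1(\Pi,k)=0$, then $B\Pi^\wedge$ is
simply connected and $B\Pi\to B\Pi^\wedge$ is a mod $p$ equivalence. If
moreover $\Pi$ is finite, the homotopy groups of $B\Pi^\wedge$ are finite
$p$-groups. A map inducing an isomorphism in mod $p$ homology up to degree
$m+1$ becomes $m$-connected after completion. See \cite[Ch.~I and VII]{BoK}.
\end{itemize}

\begin{lem}\label{perfect}
Let $G$ be a finite group with $H^1(G,k)=0$. Let $T\to T'$ and $T\to T'[4]$ be
morphisms in $\D(C^*G)$, where $H^*T$ and $H^*T'$ are bounded below and
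degreewise finite dimensional. Then the resulting diagram of
$H^*(G,k)$-modules is induced by chain maps $W\to W'$ and $W\to W'[4]$ of
bounded below complexes of finite dimensional injective $kG$-modules. If $H^*T$
and $H^*T'$ are finite dimensional, then $W$ and $W'$ can be chosen bounded.
\end{lem}

\begin{proof}
For the first assertion, apply the left adjoint in (F1) to resolutions as
in~(F3). After removing contractible summands we may assume that $W$ and $W'$
are minimal. Then the differential vanishes on the socle, so that
$H^i(G,W)=(W^i)^G$, and similarly for $W'$. If these groups vanish for $i>m$,
we factor out the subcomplexes $W^{>m}$ and $W'^{>m}$. This does not change
$H^*(G,-)$, and both chain maps pass to the quotients.
\end{proof}

\begin{lem}\label{tomodules}
Let $G$ be a finite group, $y\in H^*(G,k)$ a class of positive even degree, and
$W\in\Kinj$. There is a $kG$-module $V$ with
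\[\hat H^*(G,V)\cong H^*(G,W)[y^{-1}]\quad\text{and}\quad
H^*(G,V)=\hat H^{\ge0}(G,V).\]
If $W$ is the injective resolution of a bounded complex of finite dimensional
modules, and $y$ acts invertibly on the Tate cohomology of this complex, then
$V$ can be chosen finite dimensional.
\end{lem}

\begin{proof}
The homotopy colimit of $W\xrightarrow{y}W[|y|]\xrightarrow{y}\cdots$ realises
$H^*(G,W)[y^{-1}]$. It is acyclic, because $y$ restricts to zero on the trivial
subgroup. Hence it is the Tate resolution of a module $V$. In the second
situation we take for $V$ a finite dimensional module representing the complex
in the stable category. Its Tate cohomology agrees with $H^*(G,W)$ in large
degrees, and so it is the localisation at~$y$. In both cases we remove a
maximal projective summand from $V$. Then $H^0(G,V)=\hat H^0(G,V)$.
\end{proof}

\section{Encoding a machine in a dg module}\label{secmachine}

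This section contains the algebraic part of the proof. We begin with a model of
computation in which every step lengthens the tape by exactly one letter. This
will make our formulas homogeneous.

\subsection{Machines}

\begin{defn}
A \emph{machine} consists of a finite set $S$ of states, a state $s_0\in S$, a
finite alphabet $\Sigma$ containing two distinguished letters $\#$ and
$\square$, and an instruction for each quadruple
\[\rho=(\tau,l,s,r)\in\{0,1,*\}\times\Sigma\times S\times\Sigma.\]
The instruction is \emph{accept}, \emph{reject}, or a \emph{move}
$(u_\rho,s_\rho,v_\rho)$, where $s_\rho\in S$ and $u_\rho,v_\rho$ are words in
$\Sigma$ of total length three. If $l\ne\#$, then $\#$ does not occur in
$u_\rho$. If $l=\#$, then it occurs exactly once, as the first letter. The same
is required of $r$ and $v_\rho$.
\end{defn}

A \emph{configuration} is a triple $(u,s,v)$ of two words and a state. Its
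length is the total length of $u$ and $v$. It is \emph{marked} if both words
contain $\#$, and \emph{valid} if each contains $\#$ exactly once, as its first
letter.

Let $w=w_0\cdots w_{n-1}$ be a word in $\{0,1\}$, and put $w_j=*$ for $j\ge n$.
The \emph{computation} with input $w$ starts at $c_0=(\#\square,s_0,\#)$. Given
$c_j=(ul,s,vr)$ with $l,r\in\Sigma$, consider $\rho=\rho_j=(w_j,l,s,r)$. If its
instruction is a move, then $c_{j+1}=(uu_\rho,s_\rho,vv_\rho)$. Otherwise the
computation stops, and $w$ is accepted or rejected. Each $c_j$ is valid and has
length $j+3$.

\begin{lem}\label{universal}
There is a machine such that no decidable set of words contains all accepted
words and no rejected word.
\end{lem}

\begin{proof}
There is a Turing machine with this property, since recursively inseparable
pairs of enumerable sets exist \cite{Ro}. We simulate it. The words $u$ and $v$
are the parts of the tape on the two sides of the head, read from the outside
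inwards. The letter $\square$ is padding and is ignored. Our machine first
appends the input to $u$. Each later step moves a letter across the head,
rewrites a letter next to the head, or inserts a letter. A step of the first
two kinds also inserts a letter $\square$, which is placed behind the head if
the head moves. Hence any block of padding in front of the head is crossed in
finitely many steps.
\end{proof}

We fix such a machine for the rest of the paper.

\subsection{The program}
Let $\Lambda_0=k\oplus k\Sigma$, with the letters in degree $5$, and let
\[\Lambda_2=k\oplus ka\oplus kb_0\oplus kb_1\oplus kb_*,\qquad
|a|=4,\quad |b_\tau|=8.\]
In both algebras, products of elements of positive degree are zero. We put
$\Lambda_1=\Lambda_0\otimes\Lambda_0$ and $\Lambda=\Lambda_1\otimes\Lambda_2$,
with zero differential.

Let $U$ be the algebra whose basis consists of the pairs $(u,v)$ of words in
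$\Sigma$, multiplied by componentwise concatenation. Each letter has degree
$-4$. Let $K$ be the tensor square of the normalised bar resolution of $k$ over
$\Lambda_0$. It is a semifree resolution of $k$ over $\Lambda_1$. Contraction
with the first bar entry in either factor makes $K$ a dg
$(U,\Lambda_1)$-bimodule, and $\HOM_{\Lambda_1}(K,k)=U$. More generally, for a
dg $\Lambda_1$-module $Q$, the elements of $\HOM_{\Lambda_1}(K,Q)$ are the
homogeneous formal series $\sum z_{u,v}\,(u,v)$ with coefficients in $Q$. The
differential on this complex is zero if $Q$ has zero differential and
$\Lambda_1$ acts through $k$.

Let $F$ be the free right $U$-module with the following basis: elements $g_s$
of degree $-16$ for $s\in S$, and elements $h_0$ and $h_\rho$ of degree $0$,
where $\rho$ runs through the quadruples whose instruction is not
\emph{reject}. For the other quadruples we put $h_\rho=0$. We let $\Lambda_2$
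act $U$-linearly on $F$. The elements $a$ and $b_\tau$ annihilate $h_0$ and all
$h_\rho$, and
\begin{align}
g_s\,a&=\delta_{s,s_0}\,h_0\,(\#\square,\#)
 +\sum_{\rho\text{ a move},\ s_\rho=s}h_\rho\,(u_\rho,v_\rho),\label{eqa}\\
g_s\,b_\tau&=\sum_{l,r\in\Sigma}h_{(\tau,l,s,r)}\,(l,r).\label{eqb}
\end{align}
Now we define the dg $\Lambda$-module
\[M=F\otimes_UK.\]
The submodule generated by $h_0$ and the $h_\rho$ yields a triangle
\begin{equation}\label{twostage}
k^{\,t}\longrightarrow M\longrightarrow k^{S}[16]
\xrightarrow{\ \psi\ }k^{\,t}[1]
\end{equation}
in $\D(\Lambda)$, for some $t$. The cohomology $H^*M=F\otimes_Uk$ has the same
basis as $F$, and $\Lambda$ acts on it through $k$.

\subsection{The input}
Fix an input $w$ of length $n$. For $n\le J\le\infty$ let $N_w^J$ be the graded
vector space with basis
\[e'_j\quad(0\le j\le J),\qquad e''_j\quad(0\le j\le J+1),
\qquad |e'_j|=4j-4,\quad|e''_j|=4j,\]
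where $j$ is always finite. It is a $\Lambda$-module on which $\Lambda_1$ acts
through $k$, with
\[e'_ja=e''_j,\qquad e'_jb_\tau=\delta_{\tau,w_j}\,e''_{j+1},\qquad
e''_ja=e''_jb_\tau=0.\]
Let $L_w^J$ be the submodule spanned by the $e'_j$ with $n\le j<J$ and the
$e''_j$ with $n\le j\le J$. Raising all indices by one defines a
$\Lambda$-linear map $\theta\colon L_w^J\to N_w^J$ of degree $4$.

Put
\[R=k[x,y]/(x^2),\quad|x|=3,\quad|y|=4,\qquad\hat R=R[y^{-1}].\]
We have an exact sequence of $\Lambda\otimes\hat R$-modules
\begin{equation}\label{fold}
0\longrightarrow L_w^J[-4]\otimes\hat R\xrightarrow{\ \theta-y\ }
N_w^J\otimes\hat R\longrightarrow\hat N_w\longrightarrow0 .
\end{equation}
The cokernel $\hat N_w$ does not depend on $J$. It is free over $\hat R$ on the
$e'_i$ and $e''_i$ with $0\le i\le n$, and the formulas above hold with
$e''_{n+1}=e''_ny$.

Let $\varphi$ denote the $\Lambda$-linear map from $H^*M$ to $N^J_w$, or to
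$\hat N_w$, which sends $h_0$ to $e''_0$ and all other basis elements to zero.

\begin{prop}\label{positive}
If $w$ is not rejected, then $\varphi$ is induced by a morphism
$M\to N_w^\infty$ of dg $\Lambda$-modules. If $w$ is accepted, then $\varphi$
is induced by a morphism $M\to N_w^J$ with $J$ finite.
\end{prop}

\begin{proof}
By adjunction, we need a map $F\to\HOM_{\Lambda_1}(K,N_w^J)$ which is linear
over $U$ and $\Lambda_2$ and whose constant term is $\varphi$. Write the
configurations of the computation as $c_j=(u_jl_j,s_j,v_jr_j)$, and define
\[g_s\mapsto\sum_{j:\,s_j=s}e'_j\,(u_jl_j,v_jr_j),\qquad h_0\mapsto e''_0,
\qquad h_\rho\mapsto\sum_{j:\,\rho_j=\rho}e''_{j+1}\,(u_j,v_j).\]
Since $c_j$ has length $j+3$, these series have the required degrees and
constant terms. Equation \eqref{eqa} is respected because each $c_j$ with $j>0$
arises from $c_{j-1}$ by the move $\rho_{j-1}$. Equation \eqref{eqb} is
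respected because no $\rho_j$ rejects. If $w$ is accepted, the sums are finite.
\end{proof}

The converse holds in a strong form, since no realisation of $\hat N_w$ is
prescribed.

\begin{prop}\label{negative}
Let $C$ be a dg algebra with cohomology $R$, and let $Q$ be a dg
$\Lambda\otimes C$-module with $H^*Q=\hat N_w$. If a morphism $M\to Q$ in
$\D(\Lambda)$ induces $\varphi$, then $w$ is not rejected. The same holds after
any extension of the ground field.
\end{prop}

\begin{proof}
The argument does not depend on the field.

\emph{Step 1.} Let $\mathcal H^*$ be the cohomology of
$\HOM_{\Lambda_1}(K,Q)$. It is a module over $U\otimes\Lambda_2\otimes R$. The
filtration of this complex by the length of words is complete, and its spectral
sequence starts with $\hat N_w\otimes U$. This page is concentrated in degrees
congruent to $0$ or $3$ modulo $4$. So all differentials vanish in degrees
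divisible by $4$. The remaining elements are multiples of these by $x$, and the
differentials commute with $x$ up to sign. Hence the spectral sequence
degenerates. It follows that $\mathcal H^*$ is complete, with associated graded
module $\hat N_w\otimes U$, and that $y$ acts invertibly.

We use $y$ to identify all $\mathcal H^{4j}$ with one space $\mathcal H$. This
is a free module over the algebra $\hat U$ of all formal series in pairs of
words, and any lifts of the $e'_i$ and $e''_i$ form a basis. We lift $e'_i$
arbitrarily, and we take $e'_ia$ as the lift of $e''_i$. Since all products of
$a$ and the $b_\tau$ vanish, these elements annihilate $e''_i$. Moreover
$e'_ib_\tau$ lies in the kernel of $a$, which is spanned by the $e''_j$. Thus
\begin{equation}\label{beta}
e'_ib_\tau=\sum_je''_j\,\beta^\tau_{ji},\qquad\beta^\tau_{ji}\in\hat U.
\end{equation}
Write $i^+=\min(i+1,n)$. The constant term of $\beta^\tau_{ji}$ is $1$ if
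$\tau=w_i$ and $j=i^+$, and $0$ otherwise. Note that the pair $(w_i,i^+)$
determines $i$. The higher terms of $\beta^\tau_{ji}$ depend on $Q$.

\emph{Step 2.} The morphism $M\to Q$ gives a map $f\colon F\to\mathcal H$ which
is linear over $U$ and $\Lambda_2$, and $f(h_0)$ has constant term $e''_0$. For
a configuration $c=(u,s,v)$, let $\xi(i,c)$ be the coefficient of $e'_i\,(u,v)$
in $f(g_s)$. Let $\eta_\rho(j,u,v)$ be the coefficient of $e''_j\,(u,v)$ in
$f(h_\rho)$. By \eqref{eqb}, we have for $\rho=(\tau,l,s,r)$
\begin{equation}\label{eta}
\eta_\rho(j,u,v)=\text{coefficient of }e''_j\,(ul,vr)\text{ in }f(g_s)\,b_\tau.
\end{equation}
By \eqref{beta}, the right hand side is a linear combination of numbers
$\xi(i,(u',s,v'))$, where $u'$ and $v'$ are final segments of $ul$ and $vr$.

We claim that $\xi(j,c)=0$ unless $c$ is marked. Suppose that $c$ is a
counterexample of minimal length. The term involving $h_0$ in \eqref{eqa}
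contributes only to marked configurations. So there is a move
$\rho=(\tau,l,s,r)$ with $c=(uu_\rho,s_\rho,vv_\rho)$ and
$\eta_\rho(j,u,v)\ne0$. By \eqref{eta}, some $\xi(i,(u',s,v'))$ as above is
non-zero. The configuration $(u',s,v')$ is shorter than $c$. It is not marked,
because a move preserves the number of letters $\#$ in each of the two words.
This is a contradiction.

\emph{Step 3.} Suppose that $c=(ul,s,vr)$ is valid. Passing to a proper final
segment of either word produces a configuration which is not marked. So only
the constant terms of the $\beta^\tau_{ji}$ contribute to \eqref{eta}, and
\begin{equation}\label{etavalid}
\eta_{(\tau,l,s,r)}(j,u,v)=
\begin{cases}
\xi(i,c)&\text{if }(\tau,j)=(w_i,i^+)\text{ for some }i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Write $(i,c)\to(i^+,c')$ if the machine moves from $c$ to $c'$ on
reading~$w_i$. If $c'$ is valid, then so is $c$. Hence \eqref{eqa} and
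\eqref{etavalid} give, for every valid $c'$,
\[\xi(j,c')=\delta_{(j,c'),(0,c_0)}+\sum_{(i,c)\to(j,c')}\xi(i,c).\]
By induction on the length, $\xi(j,c')$ equals $1$ if $(j,c')$ is one of the
pairs $(\min(m,n),c_m)$ in the computation, and it equals $0$ for all other
pairs with $c'$ valid.

Finally, suppose that the computation rejects at $c_m$. Then $h_{\rho_m}=0$, so
\eqref{etavalid} gives $\xi(\min(m,n),c_m)=0$. We have just seen that this
coefficient is~$1$.
\end{proof}

\section{Wedges of spheres and finite groups}\label{secspheres}

The algebra $\Lambda$ is the cohomology of the space
\[Y=\Big(\bigvee_\Sigma S^5\Big)\times\Big(\bigvee_\Sigma S^5\Big)\times
(S^4\vee S^8\vee S^8\vee S^8).\]
The cochain algebra of a product of wedges of spheres is formal. We fix an
identification of $C^*Y$ with $\Lambda$, and show that this dg algebra is a
retract of the cochains on a finite group.

\begin{prop}\label{spheres}
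There are a finite group $G_0$ with $H^1(G_0,k)=0$, a map
$g\colon Y\to BG_0^\wedge$ and a finite field $\bbF\supseteq k$ such that the
morphism of dg algebras $g^*\colon C^*G_0\otimes\bbF\to\Lambda\otimes\bbF$ has
a section.
\end{prop}

\begin{proof}
By taking products, it suffices to treat a single wedge
$S^{d_1}\vee\dots\vee S^{d_r}$ with all $d_i\ge2$ in place of $Y$. Let $O$ be
an unramified extension of $\bbZ_p$ of finite degree divisible by every $d_i$,
and let $\bbF$ be its residue field. Choose a set
$I=\{0\}\sqcup I_1\sqcup\dots\sqcup I_r$ with $|I_i|=d_i-1$. Put
$m=|I|\cdot[\bbF:k]$, and let $q>m$ be a power of $p$. We define
\[P=(O/q)^I,\qquad
T=\Big\{\lambda\in(\bbF^\times)^I\ \Big|\ \lambda_0\prod_{j\in I_i}\lambda_j=1
\text{ for all }i\Big\},\qquad G_0=P\rtimes T,\]
where $T$ acts through Teichm\"uller lifts. The coordinate projections give
classes $x_j\in H^1(P,\bbF)=\Hom(P,\bbF)$. The products
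\[\epsilon_i=x_0\prod_{j\in I_i}x_j\]
are $T$-invariant, so they lie in $H^{d_i}(G_0,\bbF)$. Since $q>2$, we have
$x_0^2=0$, and hence $\epsilon_i\epsilon_{i'}=0$ for all $i$ and $i'$.

\emph{The morphism from the square-zero algebra.} The group algebra is
\[\bbF P=\bbF[t_1,\dots,t_m]/(t_1^q,\dots,t_m^q).\]
As $|T|$ is prime to $p$, we can choose the $t_\nu$ to be eigenvectors for $T$,
with the $x_j$ belonging to the dual basis of $H^1(P,\bbF)$. Give the $t_\nu$
weight $1$ and the elements of $T$ weight $0$. This grading of $\bbF G_0$
induces a weight grading on the dg algebra $C^*G_0\otimes\bbF$, which is dual
to the bar construction. The ring $H^*(P,\bbF)$ has $m$ exterior generators of
degree $1$ and weight $1$, and $m$ polynomial generators of degree $2$ and
weight $q$.

An $A_\infty$-morphism from the square-zero algebra
$\bbF\oplus\bigoplus\bbF\epsilon_i$ to $C^*G_0\otimes\bbF$ consists of
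cochains $z_{i_1\dots i_n}$ of degree $e-n+1$, where
$e=d_{i_1}+\dots+d_{i_n}$, with
\[dz_{i_1\dots i_n}=\sum_{0<s<n}\pm z_{i_1\dots i_s}z_{i_{s+1}\dots i_n}.\]
We construct them inductively in weight $e$, starting with cocycles $z_i$
representing $\epsilon_i$. The obstruction is a cohomology class of degree
$e-n+2$ and weight $e$. For $n=2$ it is $\pm\epsilon_{i_1}\epsilon_{i_2}=0$.
Let $n>2$, and consider a monomial of this degree and weight, with $\alpha$
polynomial and $\beta$ exterior factors. Then $q\alpha+\beta=e$ and
$n-2=(q-2)\alpha$. So $\alpha\ge1$, and since $e\ge2n$ and $q\ge4$,
\[\beta\ge2n-q\alpha=(q-4)\alpha+4\ge q>m.\]
There is no such monomial. Hence the $A_\infty$-morphism exists, and it
determines a morphism of dg algebras \cite{Ke}.

\emph{The map from the spheres.} Fix $i$ and write $d=d_i$. Let
$O_i\subseteq O$ be the unramified subextension of degree $d$, and let $\mu$ be
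the group of elements of norm one in its residue field. This group has order
$e=1+p+\dots+p^{d-1}$. We embed $H=(O_i/q)\rtimes\mu$ in $G_0$ as follows. In
the $d$ coordinates $\{0\}\cup I_i$ we take the $d$ Frobenius conjugates,
beginning with the identity. For $i'\ne i$, the group $O_i/q$ maps to zero in
the coordinates $I_{i'}$, while $\zeta\in\mu$ maps to $\zeta^{-1}$ in one of
them and to $1$ in the others. Letting $i$ vary, we see that $T$ acts
non-trivially on each coordinate of $P/pP$, so $H^1(G_0,k)=0$. The restriction
of $\epsilon_i$ to $H$ is the product of a basis of $H^1(O_i/q,\bbF)$, and so
it is non-zero. The other classes $\epsilon_{i'}$ restrict to zero.

We claim that $H^j(H,\bbF)=0$ for $0<j<d$; compare Quillen's argument in
\cite{Qu}. Up to inversion, $\mu$ acts on the generators of $H^*(O_i/q,\bbF)$
by the characters $\zeta^{p^\nu}$ with $0\le\nu<d$. Consider an invariant
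monomial of positive degree, with $n_\nu$ factors of type $\nu$. Then $e$
divides $\sum n_\nu p^\nu$. Replacing $p$ terms of type $\nu$ by one of type
$\nu+1$ (modulo $d$) preserves this condition and lowers $\sum n_\nu$. Once all
$n_\nu<p$, they are the $p$-adic digits of $ce$ for some $1\le c<p$, so they
all equal $c$. Thus the monomial has at least $d$ factors, as claimed.

By (F4), the space $BH^\wedge$ is $(d-1)$-connected. The Hurewicz theorem
provides a map $S^d\to BH^\wedge$ on which $\epsilon_i$ is non-zero. These maps
together define $g$. The composite of $g^*$ with the morphism constructed above
is a quasi-isomorphism, and so $g^*$ has a section.
\end{proof}

\section{Realising the dg module by a finite group}\label{secgroup}

Now we enlarge $G_0$ so that its cochains contain $M$ as well. The aim of this
section is

\begin{thm}\label{group}
There are a finite group $G_1$ with $H^1(G_1,k)=0$, a finite complex $D$
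containing $Y$ as a retract, a map $j\colon D\to BG_1^\wedge$ and an integer
$d$ with the following properties.
\begin{itemize}
\item[(1)] $C^*(D,Y)\cong M[-d]$ in $\D(C^*D)$, where $C^*D$ acts on $M$
through restriction to $Y$. In particular $H^*D=\Lambda\oplus H^*M[-d]$.
\item[(2)] After extending scalars to $\bbF$, there are a morphism of dg
algebras $\iota\colon\Lambda\to C^*G_1$ and a morphism
$\sigma\colon M[-d]\to C^*G_1$ in $\D(\Lambda)$ such that $j^*\iota$ and
$j^*\sigma$ induce the inclusions of the two summands of $H^*D$.
\end{itemize}
\end{thm}

\subsection{Attaching cells}

\begin{lem}\label{cells}
For all large $e$ there is a finite simply connected complex $E$ containing $Y$
as a retract such that $C^*(E,Y)\cong M[-e]$ in $\D(\Lambda)$.
\end{lem}

\begin{proof}
Let $E_1$ be the wedge of $Y$ with one sphere of dimension $e-16$ for each
state. Then $C^*(E_1,Y)=k^S[16-e]$. The homotopy fibre $\Phi$ of the retraction
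$E_1\to Y$ is a wedge of copies of $S^{e-16}\wedge(\Omega Y)_+$. By the James
splitting it is a wedge of spheres, so all its mod $p$ homology classes are
spherical. The Eilenberg--Moore theorem identifies
$C^*(E_1,Y)\otimes^{\mathbf L}_\Lambda k$ with the reduced cochains on $\Phi$.
Hence
\[\D(\Lambda)\big(C^*(E_1,Y),k[1-e]\big)\cong H_{e-1}(\Phi,k).\]
So each of the $t$ components of the map $\psi[-e]$ in \eqref{twostage} is
induced by a map $S^{e-1}\to\Phi$. This is a map to $E_1$ together with a
null-homotopy in $Y$. We attach $e$-cells to $E_1$ along these maps, and we use
the null-homotopies to extend the retraction. The triangle of the triple
$(E,E_1,Y)$ is then isomorphic to a shift of \eqref{twostage}.
\end{proof}

\subsection{Graph products}
Fix a prime $\ell\ne p$, and let $C_\ell$ be the cyclic group of order $\ell$.
For a space $Z$, the join $C_\ell*Z$ is the union of $\ell$ cones with common
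base~$Z$.

\begin{lem}\label{graph}
Let $Z$ be a non-empty finite flag complex with a simplicial action of $G_0$.
There are a group $\Pi$, a finite group $G_1$ and surjections
$\Pi\to G_1\to G_0$ with the following properties.
\begin{itemize}
\item[(1)] There is a mod $p$ equivalence over $BG_0$ from $B\Pi$ to the Borel
construction $(C_\ell*Z)_{hG_0}$.
\item[(2)] The inflation $C^*G_1\to C^*\Pi$ is a split epimorphism in
$\D(C^*G_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph product of copies of $C_\ell$ indexed by the vertices
of $Z$; two copies commute when the vertices are adjacent. Let $\Gamma'$ be the
kernel of the homomorphism $\Gamma\to C_\ell$ which is the identity on each
copy. We put $\Pi=\Gamma'\rtimes G_0$.

(1) Let $\mathrm{Cone}(Z)$ be the order complex of the poset of simplices of
$Z$, including the empty one. For a point $z$ in the interior of a chain with
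smallest member $\omega$, let $\Gamma_z\subseteq\Gamma$ be the $\ell$-group
generated by the vertices of $\omega$. The Davis complex $\Delta$ is the
quotient of $\Gamma\times\mathrm{Cone}(Z)$ in which $(\gamma,z)$ and
$(\gamma',z)$ are identified if $\gamma\Gamma_z=\gamma'\Gamma_z$. It is
contractible \cite{Da}, and $\Gamma\rtimes G_0$ acts on it. The group
$\Gamma_z$ maps onto $C_\ell$ for $z\in Z$ and is trivial otherwise. Thus
$\Delta/\Gamma'=C_\ell*Z$ as $G_0$-spaces. Since the stabilisers in $\Gamma'$
are finite $\ell$-groups, the map $\Delta_{h\Gamma'}\to\Delta/\Gamma'$ is a mod
$p$ equivalence. Therefore so is
$B\Pi\simeq\Delta_{h\Pi}\to(C_\ell*Z)_{hG_0}$. We also see that
$H^*(\Gamma',k)$ is finite dimensional.

(2) We first check that $\Gamma$ has the following property: \emph{every mod
$p$ cohomology class of positive degree on a subgroup of finite index vanishes
on a smaller subgroup of finite index.} The argument is well known, compare
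\cite{GJZ}. In degree one there is nothing to prove. In higher degrees we use
induction on the number of vertices. Removing a vertex exhibits $\Gamma$ as an
amalgam
\[\Gamma=\Gamma_1*_{\Gamma_0}(\Gamma_0\times C_\ell),\]
where $\Gamma_1$ and $\Gamma_0$ are graph products on fewer vertices. So the
three groups in the amalgam have our property. They are retracts of $\Gamma$,
and hence each of their subgroups of finite index contains the intersection
with a normal subgroup of finite index in $\Gamma$. Every normal subgroup of
finite index acts on the Bass--Serre tree with finitely many orbits. In the
direct limit of the resulting Mayer--Vietoris sequences, the cohomology of the
vertex and edge stabilisers vanishes in positive degrees. This proves the
property in degrees at least two.

Let $\bar\Gamma$ run through the quotients of $\Gamma'$ by $G_0$-invariant
normal subgroups of finite index. By what we have shown, the direct limit of
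the Hochschild--Serre spectral sequences collapses, so that
$\varinjlim H^*(\bar\Gamma,k)=H^*(\Gamma',k)$. Thus
$\varinjlim C^*\bar\Gamma\to C^*\Gamma'$ is a quasi-isomorphism of complexes of
$kG_0$-modules. The target is quasi-isomorphic to a bounded above complex of
finitely generated projective modules, and the $C^*\bar\Gamma$ lie in
non-negative degrees. So the inverse of this map in the derived category of
$kG_0$ factors through some $C^*\bar\Gamma$. We put
$G_1=\bar\Gamma\rtimes G_0$ and apply $\mathbf R\!\Hom_{kG_0}(k,-)$.
\end{proof}

\subsection{Proof of Theorem~\ref{group}}
Take $E$ as in Lemma~\ref{cells}, with $e\ge32$, and put $d=e+1$. Let $D$ be
the double mapping cylinder of $Y\leftarrow E\to Y$. It retracts onto the first
copy of $Y$. Since $C^*E=C^*Y\oplus C^*(E,Y)$, the Mayer--Vietoris boundary
map gives an isomorphism
\begin{equation}\label{mv}
M[-d]\cong C^*(E,Y)[-1]\longrightarrow C^*(D,Y)
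\end{equation}
in $\D(\Lambda)$.

(1) Write $I=C^*(D,Y)$. By adjunction, the $C^*D$-module
$I\otimes^{\mathbf L}_\Lambda C^*D$ maps both to $I$ and to $M[-d]$. As a
complex it is $I\oplus(I\otimes^{\mathbf L}_\Lambda I)$, and both maps are
quasi-isomorphisms on the first summand. By (F3), the cohomology of the second
summand lies in degrees $\ge2(d-16)>d$. Hence the fibre of the map to $I$ has
no non-zero morphism to $M[-d]$, again by (F3). So the second map factors
through the first, and this gives the required isomorphism.

(2) We form the homotopy pullback of $BG_0\to BG_0^\wedge$ along the composite
$E\to Y\xrightarrow{g}BG_0^\wedge$. Its projection to $E$ is a mod $p$
equivalence, as one sees by comparing the Serre spectral sequences over $BG_0$
and over the simply connected space $BG_0^\wedge$. By (F4), the pullback is
connected, with finite fundamental group and finitely generated homotopy
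groups. So it has the homotopy type of a complex with finite skeleta. We choose
a skeleton of large dimension and replace it by a finite simplicial complex
$E'$. We obtain compatible maps $E'\to BG_0$ and $E'\to E$, where the second is
an isomorphism in mod $p$ homology in as large a range as we wish. Let $Z$ be
the barycentric subdivision of the associated $G_0$-cover of $E'$, and take
$\Pi$ and $G_1$ from Lemma~\ref{graph}.

For a map $A\to B$, let $\mathrm{Cyl}_\ell(A,B)$ be the union of $\ell$ copies
of its mapping cylinder along $A$. Then
$(C_\ell*Z)_{hG_0}\simeq\mathrm{Cyl}_\ell(E',BG_0)$, and we have maps over
$BG_0^\wedge$
\[B\Pi\longrightarrow\mathrm{Cyl}_\ell(E',BG_0)\longrightarrow
D_0:=\mathrm{Cyl}_\ell(E,BG_0^\wedge)\longleftarrow D.\]
The last one uses the first two cylinders. The map $B\Pi\to D_0$ is a mod $p$
homology isomorphism in a large range, and $D_0$ is simply connected. Hence
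$H^1(\Pi,k)=0$ and $H^1(G_1,k)=0$. By (F4), we may assume that
$B\Pi^\wedge\to D_0^\wedge$ is $(\dim D)$-connected. Then $D\to D_0^\wedge$
lifts to $B\Pi^\wedge$, and we define
\[j\colon D\longrightarrow B\Pi^\wedge\longrightarrow BG_1^\wedge.\]
Its composite with the projection to $BG_0^\wedge$ is homotopic to
$D\to Y\xrightarrow{g}BG_0^\wedge$.

Let $\iota$ be the section from Proposition~\ref{spheres}, followed by the
inflation $C^*G_0\to C^*G_1$. Then $j^*\iota$ is induced by the retraction
$D\to Y$, as required.

The boundary map which belongs to the second cylinder of $D_0$ gives morphisms
\[C^*(E,Y)[-1]\longrightarrow C^*E[-1]\longrightarrow C^*D_0
\longrightarrow C^*\Pi\]
in $\D(C^*G_0)$. By Lemma~\ref{graph}(2), their composite lifts to $C^*G_1$. We
extend scalars and restrict along the section $\Lambda\to C^*G_0$. The source
becomes $M[-d]$, and we obtain $\sigma$. By naturality of the boundary map,
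$j^*\sigma$ induces the same map in cohomology as \eqref{mv}.\qed

\section{Strict realisability is undecidable}\label{secmain}

Let $G_2$ be the dihedral group of order $2p$ if $p$ is odd, and
$\mathrm{SL}_2(\bbF_3)$ if $p=2$. In both cases the cohomology has period four,
with $H^*(G_2,k)=R$ and $\hat H^*(G_2,k)=\hat R$. Our group is
\[G=G_1\times G_2.\]
We identify $C^*G$ with $C^*G_1\otimes C$, where $C=C^*G_2$.

Let $w$ be an input. We regard $\Lambda$-modules as $H^*D$-modules through
restriction to $Y$, and we define $\hat X_w$ to be the pushout of
\[H^*D\otimes\hat R\ \longleftarrow\ H^*M[-d]\otimes\hat R
\ \xrightarrow{\ \varphi\ }\ \hat N_w[-d].\]
It is a module over $H^*(G,k)=H^*(G_1,k)\otimes R$ by means of $j^*$. As a
module over the subring $\Lambda\otimes\hat R$ of $H^*D\otimes\hat R$, it
decomposes as
\begin{equation}\label{split}
\hat X_w=(\Lambda\otimes\hat R)\oplus\hat N_w[-d].
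\end{equation}
The generator $1$ of the first summand satisfies $1\cdot m=\varphi(m)$ for
$m\in H^*M[-d]$.

Let $X_w$ be the part of $\hat X_w$ in non-negative degrees. It is free of
finite rank over $k[y]$. The generators of $H^*(G,k)$ act by matrices over
$k[y]$ which can be written down from $w$ and a finite amount of fixed data. So
a finite presentation of $X_w$ can be computed from $w$.

\begin{thm}\label{reduction}
Let $w$ be an input.
\begin{itemize}
\item[(1)] If $w$ is not rejected, then there is a $kG$-module $V$ with
$H^*(G,V)\cong X_w$ and $\hat H^*(G,V)\cong\hat X_w$.
\item[(2)] If $w$ is accepted, then $V$ can be chosen finite dimensional.
\item[(3)] If $w$ is rejected, then neither $X_w$ nor $\hat X_w$ is strictly
realisable.
\end{itemize}
\end{thm}

\begin{proof}
(1) Take a morphism $M\to N_w^J$ as in Proposition~\ref{positive}. By
Theorem~\ref{group}(1), we can form in $\D(C^*D)$ the homotopy pushout $T'$ of
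\[C^*D\longleftarrow M[-d]\longrightarrow N_w^J[-d].\]
The left hand map is injective in cohomology, so $H^*T'$ is the pushout of the
cohomology modules. Put $T=L_w^J[-d]$. The inclusion and the map $\theta$ give
morphisms $T\to T'$ and $T\to T'[4]$. We restrict them along $j^*$ and apply
Lemma~\ref{perfect}. This yields chain maps $f_0\colon W\to W'$ and
$f_1\colon W\to W'[4]$ of complexes of $kG_1$-modules. Let $W''$ be an
injective resolution of the cone of
\[f_1\otimes1-f_0\otimes y\colon\ W[-4]\otimes k\longrightarrow W'\otimes k\]
in the derived category of $kG=kG_1\otimes kG_2$. It follows from \eqref{fold}
that after inverting $y$, this map is injective in cohomology, with cokernel
$\hat X_w$. Thus $H^*(G,W'')[y^{-1}]\cong\hat X_w$, and Lemma~\ref{tomodules}
provides $V$.

(2) In this case $J$ can be chosen finite, so that $W$ and $W'$ are bounded
complexes of finite dimensional projective modules. The Tate cohomology of
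$W\otimes k$ is $H^*(G_1,W)\otimes\hat R$, and similarly for $W'$. Hence $y$
acts invertibly on the Tate cohomology of the cone, and the last part of
Lemma~\ref{tomodules} applies.

(3) Suppose that one of the two modules is strictly realisable. By (F1) and
(F2), there is a dg $C^*G$-module $T$ with $H^*T=\hat X_w$. The element $1$
defines a morphism $C^*G\to T$. We extend scalars to $\bbF$ and restrict along
$\iota\otimes C$. Let $Q$ be obtained from the cone of
\[\Lambda\otimes C\longrightarrow C^*G\longrightarrow T\]
by inverting $y$. By \eqref{split} and Theorem~\ref{group}(2), we have
$H^*Q=\hat N_w[-d]$, and the composite
\[M[-d]\xrightarrow{\ \sigma\ }C^*G_1\longrightarrow C^*G\longrightarrow T
\longrightarrow Q\]
is a morphism in $\D(\Lambda)$ which induces $\varphi$.
Proposition~\ref{negative} shows that $w$ is not rejected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
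Suppose that a decidable property is implied by (1) and implies (3). The set of
words $w$ for which $X_w$ has this property is decidable. By
Theorem~\ref{reduction}, it contains all accepted words and no rejected word.
This contradicts Lemma~\ref{universal}.
\end{proof}

The rings $H^*(G,k)$ and $\hat H^*(G,k)$ become equal when $y$ is inverted. So
$\hat X_w$ is a module over the Tate cohomology ring. It is also the
localisation of $X_w$ at the prime $\mathfrak p$ which is the kernel of the
projection $H^*(G,k)\to k[y]$. Indeed, every homogeneous element outside
$\mathfrak p$ acts on $\hat X_w$ as the sum of an invertible and a commuting
nilpotent operator. Hence the same proof gives

\begin{cor}\label{tate}
No algorithm decides, for a finitely presented graded $H^*(G,k)$-module $X$,
whether the $\hat H^*(G,k)$-module $X_{\mathfrak p}$ is isomorphic to
$\hat H^*(G,V)$ for some $kG$-module $V$. The same holds if $V$ is required to
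be finite dimensional.\qed
\end{cor}

\section{What can be decided}\label{secdecide}

We begin with a remark on effectivity. Let $G$ be any finite group. Call an
object of $\mathbf D^b(\operatorname{mod}kG)$ \emph{cellular} if it is obtained
from shifts of $k$ by forming finitely many cones. The cellular objects can be
enumerated, and a presentation of their cohomology can be computed by
induction. Indeed, the cohomology of a cone is an extension of a kernel by a
cokernel. These have presentations which can be found with Gr\"obner bases.
This bounds the degrees of the generators and relations of the extension, and
in a bounded range of degrees one computes with the bar resolution. Note also
that the degree zero homomorphisms between two finitely presented graded
modules form a computable finite set.

\begin{proof}[Proof of Proposition~\ref{decidable}]
(1) A presentation of $X$ is induced by a morphism between finite sums of
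shifts of $k$. Its cone $W$ is cellular, and we have a monomorphism
$X\to H^*(G,W)$. By \cite{BKS}, the module $X$ is realisable if and only if
this monomorphism splits. This can be checked.

(2) By (F1) and homotopy transfer \cite{Ke}, the module $X$ is strictly
realisable if and only if it admits the structure of a unital $A_\infty$-module
over $C^*G$ which has $m_1=0$ and induces the given action. Both $X$ and $C^*G$
have computable bases which are finite in each degree. So the condition is the
solvability of a computable sequence of polynomial equations in countably many
unknowns over the finite field $k$. By compactness, if there is no solution,
then already a finite part of the system has none.

(3) In view of (2), it suffices to enumerate the strictly realisable modules.
So we show that a finitely generated module $X=H^*(G,W)$ is the cohomology of a
cellular object; compare \cite{GS}. Since $G$ is a $p$-group, every object of
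$\mathbf D^b(\operatorname{mod}kG)$ is cellular. Let $P$ be the Koszul object
of a homogeneous system of parameters of $H^*(G,k)$. It is a perfect complex,
and $\Kinj(P,W)^*$ is finite dimensional. The module $kG$ is a direct summand
of a shift of $P\otimes kG$, which lies in the thick subcategory generated by
$P$. Hence the complex $W$ has finite dimensional total cohomology. So there is
a quasi-isomorphism $W\to W'$ to the injective resolution of a cellular object.
Its cone $W''$ is acyclic, and therefore $\Kinj(P,W'')^*=0$. Since $H^*(G,W'')$
is finitely generated, Nakayama's lemma shows that it is zero. Thus
$X\cong H^*(G,W')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{obstructions}]
The classes $\kappa_3(X),\dots,\kappa_l(X)$ vanish for suitable choices if $X$
admits an exact $(l+1)$-Postnikov system, see \cite[App.~A]{BKS}. If $X$ is
finitely generated and strictly realisable, we obtain such a system by
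resolving a realisation of $X$ by finite sums of shifts of $k$. This system is
a finite diagram of cellular objects. Such diagrams can be enumerated, and
their exactness can be checked. If the corollary failed for some $l$, we could
therefore enumerate the strictly realisable modules. Together with
Proposition~\ref{decidable}(2), this would contradict Theorem~\ref{main}.
\end{proof}

\begin{Rem}
(1) Our construction gives no useful bound for the order of $G$. Does
Theorem~\ref{main} hold for a group with abelian Sylow $p$-subgroups, or for a
symmetric group?

(2) Proposition~\ref{decidable}(3) and Theorem~\ref{main} raise the question of
a group theoretic criterion for the decidability of strict realisability. The
proof of the former works because every finitely generated strictly realisable
module is realised by a cellular object. We do not know whether this condition
is also necessary.
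\end{Rem}

\begin{thebibliography}{BKS}

\bibitem[An]{An} D. J. Anick, \emph{Diophantine equations, Hilbert series, and
undecidable spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

\bibitem[Be]{Be} D. J. Benson, \emph{An algebraic model for chains on
$\Omega BG^\wedge_p$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2225--2242.

\bibitem[BG]{BG} D. J. Benson and J. P. C. Greenlees, \emph{Massey products in
the homology of the loop space of a $p$-completed classifying space: finite
groups with cyclic Sylow $p$-subgroups}, Proc. Edinb. Math. Soc. \textbf{64}
(2021).

\bibitem[BK]{BK} D. J. Benson and H. Krause, \emph{Complexes of injective
$kG$-modules}, Algebra Number Theory \textbf{2} (2008), 1--30.

\bibitem[BKS]{BKS} D. J. Benson, H. Krause and S. Schwede, \emph{Realizability
of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004),
3621--3668.

\bibitem[BoK]{BoK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits,
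completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Da]{Da} M. W. Davis, \emph{Buildings are CAT(0)}, in: Geometry and
cohomology in group theory, London Math. Soc. Lecture Note Ser. 252 (1998),
108--123.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational
homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem[GS]{GS} J. P. C. Greenlees and G. Stevenson, \emph{Morita theory and
singularity categories}, Adv. Math. \textbf{365} (2020).

\bibitem[GJZ]{GJZ} F. Grunewald, A. Jaikin-Zapirain and P. A. Zalesskii,
\emph{Cohomological goodness and the profinite completion of Bianchi groups},
Duke Math. J. \textbf{144} (2008), 53--72.

\bibitem[Hu]{Hu} B. Huber, \emph{Realisability and localisation}, Dissertation,
Universit\"at Paderborn, 2007, arXiv:0707.1148.

\bibitem[KT]{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has
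the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem[Ke]{Ke} B. Keller, \emph{Introduction to $A$-infinity algebras and
modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[La1]{La1} M. Langer, \emph{Secondary multiplication in Tate cohomology
of certain $p$-groups}, arXiv:0803.0252.

\bibitem[La2]{La2} M. Langer, \emph{Secondary multiplication in Tate cohomology
of generalized quaternion groups}, arXiv:0911.3603.

\bibitem[LN]{LN} I. J. Leary and B. E. A. Nucinkis, \emph{Every CW-complex is a
classifying space for proper bundles}, Topology \textbf{40} (2001), 539--550.

\bibitem[Mi]{Mi} K. A. Mihailova, \emph{The occurrence problem for direct
products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the cohomology and $K$-theory of the
general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972),
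552--586.

\bibitem[Ro]{Ro} H. Rogers, \emph{Theory of recursive functions and effective
computability}, McGraw-Hill, 1967.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997,
Ch.~I, \S2.6.

\end{thebibliography}

\end{document}
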